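\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\oF}{\overline{\F}}
\newcommand{\of}{\overline{f}}
\newcommand{\oP}{\overline{P}}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\Dh}{\mathcal{D}}
\newcommand{\Mh}{\mathcal{M}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\dlog}{d\log}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof}}{\mbox{}\hspace*{\fill}$\Box$\medskip}
\newenvironment{proofof}{\noindent{\it Proof of}}{\mbox{}\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{$p$-adic entropy beyond expansiveness\\ and the syntomic regulator}
\author{Claude}
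\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $f$ be a non-zero element of $\Z[\Z^d]=\Z[t_1^{\pm1},\ldots,t_d^{\pm1}]$ and let $X_f$ be the Pontrjagin dual of $\Z[\Z^d]/(f)$ with its natural $\Z^d$-action. If $f$ has no zero on the real torus $T^d$, then the periodic points of $X_f$ compute a regulator:
\begin{equation}\label{eq:real}
\lim_{n\to\infty}\frac{\log|\Fix_{\Gamma_n}(X_f)|}{(\Z^d:\Gamma_n)}
=\big\langle r_{\Dh}\{f,t_1,\ldots,t_d\},\,(2\pi i)^{-d}[T^d]\big\rangle\;.
\end{equation}
Here the $\Gamma_n$ are subgroups of finite index with $\Gamma_n\to0$, meaning that each non-zero vector lies in only finitely many of them. Both sides equal the entropy of $X_f$ and the Mahler measure of $f$, see \cite{LSW}, \cite{D1} and the recent paper \cite{DT}.

In \cite{D2} Deninger defined the $p$-adic entropy of $X_f$ as the $p$-adic limit
\begin{equation}\label{eq:hp}
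h_p(f)=\lim_{n\to\infty}\frac{\log_p|\Fix_{\Gamma_n}(X_f)|}{(\Z^d:\Gamma_n)}\;,
\end{equation}
where $\log_pp=0$. Powers of $p$ do not matter here, so {\it we assume throughout that the reduction $\of$ of $f$ modulo $p$ is not zero}. He showed that if $f$ has no zero on the $p$-adic torus $T^d_p=\{x\in\C_p^d : |x_i|_p=1\}$, then the limit exists and is the first of the two $p$-adic Mahler measures of \cite{BD}. This hypothesis, called $p$-adic expansiveness, says that $\of$ is a monomial. It excludes every prime at which the hypersurface $f=0$ has good reduction.

At the end of \cite{D2} Deninger suggested that the limit can exist only under this hypothesis. He also asked whether the second, local-global, Mahler measure of \cite{BD} can be extracted from the periodic points by some finer procedure. That problem is raised again in \cite{D3}.

In this note we study the periodic points $p$-adically for all $f$ and all $p$. The first result is elementary and confirms Deninger's suggestion for $\Z^d$.

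\begin{theorem}\label{t:crit}
The limit \eqref{eq:hp} exists for all $\Gamma_n\to0$ if and only if $\of$ is a monomial.
\end{theorem}

By \cite{Br}, see \cite{D3} section 3.1, an equivalent condition is that the group $X_f$ has bounded $p$-torsion. So this is a dynamical criterion.

What replaces the limit in general is a complete asymptotic expansion. By a Weil number we mean an algebraic integer whose complex conjugates all have absolute value $p^{w/2}$ for some integer $w\ge0$. We write $O(p^{sn})$ for a sequence whose $p$-adic valuation is at least $sn$ minus a constant.

\begin{theorem}\label{t:mero}
Let $f$ and $p$ be arbitrary. Let $\Lambda\subset\Z^d$ be a subgroup of finite index such that all $\Fix_{p^n\Lambda}(X_f)$ are finite. Then
\[
\sum_{n\ge0}\log_p|\Fix_{p^n\Lambda}(X_f)|\;X^n
\]
is meromorphic on all of $\C_p$, and its poles are reciprocals of Weil numbers. Thus for every $s$ there are finitely many Weil numbers $\lambda$ and polynomials $c_\lambda$ with
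\[
\log_p|\Fix_{p^n\Lambda}(X_f)|=\sum_\lambda c_\lambda(n)\lambda^n+O(p^{sn})\;.
\]
\end{theorem}

For the $p$-adic valuation of $|\Fix_{p^n\Lambda}(X_f)|$ there are formulas of Iwasawa type \cite{M2}. The logarithm sees the complementary prime-to-$p$ part. This part was known to converge $p$-adically \cite{K}, see also \cite{UY} for $d=1$. That convergence is the term $\lambda=1$ above.

Our main result says that the expansion contains the whole $p$-adic regulator. Let $H$ be the $d$-th Monsky--Washnitzer cohomology group of the complement of $\of=0$ in $\G^d_{m,\F_p}$. A rational function $\omega\in\Q_p[t^{\pm1},f^{-1}]$ defines the class $[\omega]\in H$ of the form $\omega\,\dlog t_1\wedge\ldots\wedge\dlog t_d$. The syntomic regulator of the symbol $\{f,t_1,\ldots,t_d\}$ is an element $r_p(f)$ of $H$, recalled in section \ref{sec:reg}.

Let $S$ be a finite set of torsion points of $\G_m^d$ which is stable under $\mathrm{Gal}(\oQ/\Q)$. Let $\Fix_S(X_f)$ be the group of points of $X_f$ killed by all elements of $\Z[\Z^d]$ which vanish on $S$, and set
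\[
S_n=\{\zeta : \zeta^{p^n}\in S\}\;.
\]
If $S$ is the annihilator $\Lambda^\perp$ of $\Lambda$, then $\Fix_{S_n}(X_f)=\Fix_{p^n\Lambda}(X_f)$. We call $S$ {\it good} if $|f|_p>1/p$ on $S$. For example, $\Lambda^\perp$ is good if the order of $\Fix_\Lambda(X_f)$ is prime to $p$. Good sets exist for all $f$ and $p$, see proposition \ref{t:thin}.

For $s\ge1$ we say that $\omega\in\Q_p[t^{\pm1},f^{-1}]$ is an {\it entropy density of order $s$} if for every good $S$ there is a constant $A_S$ with
\begin{equation}\label{eq:density}
\log_p|\Fix_{S_n}(X_f)|=A_S\,p^{(d-1)n}+\sum_{\zeta\in S_n}\omega(\zeta)+O(p^{(d+s)n})\;.
\end{equation}
Write $\omega^*(t)=\omega(t^{-1})$, and consider the following condition:
\begin{equation}\label{eq:cond}
\begin{array}{c}
\dlog t_1,\ldots,\dlog t_d\ \mbox{are linearly independent over $\F_p$ on every}\\
\mbox{irreducible component of the hypersurface $\of=0$ in $\G^d_{m,\oF_p}$.}
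\end{array}
\end{equation}

\begin{theorem}\label{t:main}
{\bf a} For all $f$, $p$ and $s$ there is an entropy density $\omega$ of order $s$ with $[\omega]=r_p(f)$. If $f=f^*$ it can be chosen with $\omega=\omega^*$. Every $\omega$ with $[\omega]=r_p(f)$ is an entropy density of order $1$.\\
{\bf b} Assume that $p$ is odd, that $f=f^*$ and that \eqref{eq:cond} holds. If $s$ is large enough, then every entropy density $\omega=\omega^*$ of order $s$ satisfies $[\omega]=r_p(f)$.
\end{theorem}

Some symmetry has to be imposed in {\bf b}, because $f$ and $f^*$ have the same numbers of periodic points. Replacing $f$ by $ff^*$ only squares these numbers. Condition \eqref{eq:cond} holds for almost all $p$ if $f$ has no factor $t^\nu-c$ over $\oQ$. It cannot simply be dropped, see the end of section \ref{sec:unique}.

Thus in general the $p$-adic entropy is a cohomology class. In the $p$-adically expansive case we have $H=\Q_p$ and the class is the number $h_p(f)$. The second Mahler measure of \cite{BD} is the $p$-adic period of $r_p(f)$ over the complex torus $T^d$. Under the hypotheses of {\bf b} we therefore get a positive answer to Deninger's question: determine $\omega$ from the numbers of periodic points by \eqref{eq:density}, and take its period.

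For curves of genus one, a component of the regulator is given by a single limit. Let $H'\subset H$ be the part on which Frobenius has slopes less than $d$.

\begin{theorem}\label{t:ell}
Let $d=2$. Assume that $0$ is the only interior lattice point of the Newton polygon of $f$, and that the edge polynomials of $f$ are products of cyclotomic polynomials, up to signs and monomials. Let $p$ be an odd prime which divides neither $f(1,1)$, nor the constant term of $f^{p-1}$, nor the order of a root of an edge polynomial. Set
\[
F_n=|\Fix_{p^n\Z^2}(X_f)|\quad\mbox{and}\quad\tau_n=\sum_{\zeta\in\mu_{p^n}^2}f(\zeta)^{-1}\in\Q\;.
\]
Then $\tau_{n+1}/(p^2\tau_n)$ converges to a $p$-adic unit $\alpha$. There is a unique $R\in\Q_p$ with $r_p(f)\equiv R\,[1/f]$ modulo $H'$, and we have
\begin{equation}\label{eq:ell}
\lim_{n\to\infty}\frac{1}{\tau_n}\log_p\frac{F_{n+1}}{F_n^{\,p}}=p\,(p\alpha-1)\,R\;.
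\end{equation}
\end{theorem}

If $f$ has no zero on $T^2$, the same expression formed with the real logarithm tends to $p(p-1)$ times the regulator \eqref{eq:real} divided by the period $\int_{T^2}f^{-1}$. For an elliptic curve with good ordinary reduction, $R$ is the regulator quotient which occurs in the $p$-adic Beilinson formulas of \cite{Bru} and \cite{BDa}. We comment on this in section \ref{sec:ell}, but we prove no new identities for $L$-values.

The main tool is Dwork's operator $\psi$ with the spectral theory of \cite{Se}, \cite{R}, \cite{M1}. The eigenfunction in proposition \ref{t:exact} is a version in several variables of the logarithm of Coleman's norm-invariant lift \cite{C}. The use of Galois conjugates in proposition \ref{t:thin} is in the spirit of \cite{TV}, and the calculation modulo $p^2$ in section \ref{sec:unique} is familiar from work on the Manin--Mumford conjecture \cite{Bu}. The module in section \ref{sec:ell} is that of \cite{BV}. Unit root components of syntomic regulators in hypergeometric families were calculated in a different way in \cite{A}.

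\section{Preliminaries}\label{sec:prel}

Let $v$ be the valuation of $\C_p$ with $v(p)=1$, and fix an embedding $\oQ\subset\C_p$. A Galois orbit always means an orbit of torsion points under $\mathrm{Gal}(\oQ/\Q)$.

Let $S$ be as in the introduction and let $I(S)\subset\Z[\Z^d]$ be its ideal. The dual of $\Fix_S(X_f)$ is the cokernel of multiplication by $f$ on the lattice $\Z[\Z^d]/I(S)$. The eigenvalues of this map are the $f(\zeta)$ for $\zeta\in S$. Hence $\Fix_S(X_f)$ is finite exactly if none of them is zero, and then
\begin{equation}\label{eq:count}
\log_p|\Fix_S(X_f)|=\sum_{\zeta\in S}\log_pf(\zeta)\;.
\end{equation}
If all $\Fix_\Lambda(X_f)$ are finite, M\"obius inversion shows that $|\Fix_S(X_f)|$ is a product of integral powers of their orders.

Let $P\in\Z_p[t^{\pm1}]$ have non-zero reduction $\oP$, and let $U\subset\G^d_{m,\F_p}$ be the complement of $\oP=0$. For rational $\varepsilon\ge0$ consider the affinoid
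\[
V_\varepsilon=V_\varepsilon(P)=\{x\in(\C_p^*)^d : |v(x_i)|\le\varepsilon\ \mbox{for all $i$, and}\ v(P(x))\le\varepsilon\}\;.
\]
Let $\Ah_\varepsilon=\Ah_\varepsilon(P)$ be its Banach algebra of analytic functions over $\Q_p$. The subring $\Q_p[t^{\pm1},P^{-1}]$ is dense. The direct limit $\Ah^\dagger$ of the $\Ah_\varepsilon$ for $\varepsilon>0$ is the Monsky--Washnitzer algebra of $U$. It is a subring of $\Ah_0$. We use the operators
\[
\theta_i=t_i\frac{\partial}{\partial t_i}\;,\qquad(\varphi h)(x)=h(x^p)\;,\qquad(\psi h)(x)=p^{-d}\sum_{y^p=x}h(y)\;.
\]
They satisfy $\psi\varphi=1$ and $\psi\theta_i=p\,\theta_i\psi$. Define $Q\in\Z_p[t^{\pm1}]$ by
\begin{equation}\label{eq:Q}
\varphi P=P^p+pQ\;.
\end{equation}
It follows that for $y\in T^d_p$ we have
\begin{equation}\label{eq:contract}
v(P(y^p))=p\,v(P(y))\quad\mbox{as soon as one side is less than}\ 1\;.
\end{equation}
From now on $\varepsilon>0$ is so small that $p\varepsilon<1$ and that $v(pQ(y))>p\varepsilon$ whenever all $|v(y_i)|\le\varepsilon$. Then $V_\varepsilon$ is the full preimage of $V_{p\varepsilon}$ under the $p$-th power map, so $\psi$ maps $\Ah_\varepsilon$ to $\Ah_{p\varepsilon}$. The restriction $\Ah_{p\varepsilon}\to\Ah_\varepsilon$ is completely continuous. Hence $\psi$ is a completely continuous endomorphism of $\Ah_\varepsilon$. For $S\subset V_\varepsilon$ and any function $h$ on $V_\varepsilon$ we have
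\begin{equation}\label{eq:sum}
\sum_{\zeta\in S_n}h(\zeta)=p^{dn}\sum_{\zeta\in S}(\psi^nh)(\zeta)\;.
\end{equation}
We collect some known facts.

\begin{prop}\label{t:psi}
{\bf a} The non-zero eigenvalues of $\psi$ on $\Ah_\varepsilon$ are Weil numbers. The powers of $\psi$ are bounded, and $\psi-p^{-1}$ is invertible.\\
{\bf b} For every $s\ge0$ there is a canonical decomposition $\Ah_\varepsilon=E_s\oplus E_s'$ into closed $\psi$-stable subspaces. The space $E_s$ is finite dimensional and the eigenvalues of $\psi$ on it have valuation at most $s$. On $E'_s$ we have $\psi^n=O(p^{s'n})$ for some $s'>s$.\\
{\bf c} The restriction map $E_s\to\Ah_0$ is injective.
\end{prop}

\begin{proof}
Part {\bf b} is the Riesz theory of \cite{Se}. The trace formula of Dwork, Reich and Monsky \cite{R}, \cite{M1} says that $(p^k-1)^d\,\mathrm{Tr}\,\psi^k=|U(\F_{p^k})|$. Hence the entire function $\det(1-X\psi)$ is a product of integral powers of the zeta functions $Z(U,p^jX)$ for $j\ge0$. Their reciprocal zeroes and poles are Weil numbers by \cite{Del}. In particular all eigenvalues are $p$-adic integers, and the rest of {\bf a} follows from {\bf b}. A function in $\Ah_\varepsilon$ which vanishes in $\Ah_0$ vanishes in $\Ah^\dagger$, hence on some $V_{\varepsilon/p^k}$. It is then killed by $\psi^k$. This proves {\bf c}.
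\end{proof}

For $P=f$ we have
\[
H=\Ah^\dagger/(\theta_1\Ah^\dagger+\ldots+\theta_d\Ah^\dagger)\;.
\]
This space is finite dimensional by \cite{Be}. So $\varphi$ and $\psi$ induce mutually inverse automorphisms of $H$. The Frobenius of $H$ is $p^d\varphi$. The map $\psi-p^{-1}$ is surjective on $H$ and therefore bijective. Let $s_0$ be the largest valuation of an eigenvalue of $\psi$ on $H$. Then
\begin{equation}\label{eq:high}
E'_s\ \mbox{maps to zero in $H$ for}\ s\ge s_0\;.
\end{equation}
Indeed, if $\chi$ is the characteristic polynomial of $\psi$ on $H$, then $\chi(\psi)$ is invertible on $E'_s$ and zero on $H$.

\section{One-parameter subgroups and a proof of theorem \ref{t:crit}}

If $\of$ is a monomial, the limit exists by \cite{D2} Theorem 1.1. Assume that it is not. If $f$ vanishes at a torsion point, then $\Fix_{\Gamma_n}(X_f)$ is infinite for all $\Gamma_n$ which annihilate this point, and \eqref{eq:hp} is not defined. So assume that there is no such zero.

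For $j\ge1$ set $a=(1,j,\ldots,j^{d-1})$ and
\[
\Gamma_{j,M}=\{\nu\in\Z^d : a\cdot\nu\equiv0\bmod M\}\;,
\]
a subgroup of index $M$. Write $f(t^{a_1},\ldots,t^{a_d})=b\,t^e\prod_\beta(t-\beta)$. For large $j$ the reduction of this polynomial is not a monomial. Hence the number $r$ of its zeroes with $v(\beta)=0$ is positive. They are not roots of unity, so they satisfy $\log_p\beta\ne0$. By \eqref{eq:count} we have
\[
\log_p|\Fix_{\Gamma_{j,M}}(X_f)|=M\log_pb+\sum_\beta\log_p(\beta^M-1)\;.
\]
Take $M=mp^k$, where $m$ is divisible by the orders of the reductions of these $r$ zeroes. For each of them we have $\beta^M-1=M\log_p\beta\cdot(1+o(1))$ as $k\to\infty$. All other terms tend to zero. The right hand side therefore tends to
\[
r\log_pm+\sum_{v(\beta)=0}\log_p\log_p\beta\;.
\]
Replacing $m$ by $(1+p)m$ if necessary, we may assume that this is not zero. So there is an $M_j\ge j^d$ for which the quotient in \eqref{eq:hp} formed with $\Gamma_{j,M_j}$ has valuation less than $-j$. For fixed $\nu\ne0$ and large $j$ we have $0<|a\cdot\nu|<j^d$. Hence $\Gamma_{j,M_j}\to0$, and the limit along this sequence does not exist.\hspace*{\fill}$\Box$\medskip

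{\bf Example} The theorem does not extend to all groups considered in \cite{D2}. The group $\Gamma=\langle x,y\mid yxy^{-1}=x^6\rangle$ is residually finite, solvable and torsion-free. Set $f=1-x+x^2$. In a finite quotient the order of $x$ is prime to $6$, and $1-\zeta+\zeta^2$ is a unit for every root of unity $\zeta$ of such an order. So all fixed point groups of cofinite normal subgroups are trivial, and the $p$-adic entropy exists. But $f$ is not invertible in the algebra $c_0(\Gamma)$ of \cite{D2}. The part of an inverse supported on $\langle x\rangle$ would be an inverse in $c_0(\langle x\rangle)$, whereas $f$ has zeroes on $T^1_p$.

\section{Sums over torsion cosets and a proof of theorem \ref{t:mero}}\label{sec:mero}

If $p$ divides $|\Fix_\Lambda(X_f)|$, then the points of $(p^n\Lambda)^\perp$ do not all lie in the domain on which $\psi$ acts. We treat the exceptional points by induction on the dimension.

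Set $\mu=\mu_{p^\infty}^d$. By a {\it coset} we mean a set $\eta\,(B\cap\mu)$, where $B$ is a subtorus and $\eta\in\mu$. A choice of $\eta$ and of an isomorphism $B\cong\G_m^e$ parametrizes it by $\mu^e_{p^\infty}$. An intersection of two cosets is a finite union of cosets. A subset of $\mu$ is {\it thin} if it lies in a finite union of cosets of dimension less than $d$. It then lies in a finite union of subgroups $\{t^\nu=1\}$ with $\nu\ne0$.

\begin{prop}\label{t:thin}
For every $P$ as in section \ref{sec:prel} and every $\varepsilon>0$ the set $\mu\setminus V_\varepsilon(P)$ is thin.
\end{prop}

\begin{proof}
Write $P=\sum_{i=1}^ra_it^{\nu_i}$. For $\zeta\in\mu$ the numbers
\[
P(\zeta^{1+jp})=\sum_ia_i\zeta^{\nu_i}(\zeta^{p\nu_i})^j\;,\quad0\le j<r\;,
\]
are conjugate over $\Q_p$ and have the same valuation. Some $a_i$ is a unit. Cramer's rule for the Vandermonde matrix gives
\[
v(P(\zeta))\le\sum_{i<k}v\big(1-\zeta^{p(\nu_i-\nu_k)}\big)\;.
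\]
This is at most $\varepsilon$ if the orders of all $\zeta^{\nu_i-\nu_k}$ are large enough.
\end{proof}

Taking a norm, we see that the zeroes in $\mu$ of any non-zero element of $\oQ_p[t^{\pm1}]$ form a thin set.

\begin{defn}\label{t:regular}
A function $\Phi:\mu\to\C_p$ is generically regular if outside a thin set it has the form
\begin{equation}\label{eq:form}
h+\sum_ic_i\log_pP_i\;.
\end{equation}
Here $h$ is analytic over $\C_p$ on some $V_\varepsilon(P)$, the $c_i$ are in $\C_p$, and the $P_i$ are finitely many non-zero elements of $\oQ_p[t^{\pm1}]$. The function is regular if its restriction to every parametrized coset, including $\mu$ itself, is generically regular.
\end{defn}

For small $\delta$ we have $V_\delta(PP')\subset V_\varepsilon(P)$, so regular functions form a vector space. It is stable under multiplication by characteristic functions of cosets. For $P_1\in\oQ_p[t^{\pm1}]$ the function $\log_pP_1$, extended by $0$ at the zeroes of $P_1$, is regular.

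\begin{prop}\label{t:restrict}
Let $Z$ be a finite union of cosets with $\mu\setminus Z\subset V_{\varepsilon/2}(P)$, and let $h$ be analytic on $V_\varepsilon(P)$. Then the function which is $h$ on $\mu\setminus Z$ and $0$ on $Z$ is regular.
\end{prop}

\begin{proof}
Let $C$ be a parametrized coset not contained in $Z$. Then $C\cap Z$ is thin in $C$. Write the pull-back of $P$ to $C$ as $cP_1$, where $P_1$ has Gauss norm one. Evaluating at a point of $C\setminus Z$ gives $v(c)\le\varepsilon/2$. Let $P'$ be the norm of $P_1$ down to $\Q_p$. On $V_\delta(P')$ each conjugate of $P_1$ has valuation at least $-\mathrm{const}\cdot\delta$, and the sum of these valuations is at most $\delta$. Hence $v(P_1)\le\mathrm{const}\cdot\delta$ there. For small $\delta$ the parametrization therefore maps $V_\delta(P')$ into $V_\varepsilon(P)$, and $h$ pulls back to an analytic function.
\end{proof}

Call a power series {\it admissible} if it is meromorphic on $\C_p$ with poles only at reciprocals of Weil numbers.

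\begin{prop}\label{t:adm}
If $\Phi$ is regular and $G\subset\mu$ is a finite subgroup, then $\sum_n\big(\sum_{\zeta\in G_n}\Phi(\zeta)\big)X^n$ is admissible.
\end{prop}

\begin{proof}
For $d=0$ the series is a multiple of $(1-X)^{-1}$. Let $d\ge1$ and assume the assertion in lower dimensions. It then holds for regular functions with thin support. Namely, such a function is a finite sum of regular functions supported on single cosets of lower dimension, and $G_n\cap\eta B=\eta\,\{b\in B: b^{p^n}\in G\cap B\}$ for all large $n$.

In general, write $\Phi$ in the form \eqref{eq:form} outside a thin set. We may scale the $P_i$ to have Gauss norm one. Replacing $P$ by a multiple, we may assume that their reductions divide $\oP$. Normalize the irreducible factors of $\oP$ over $\oF_p$ so that Frobenius permutes them. Let $\pi_1,\ldots,\pi_m$ be their lifts with Teichm\"uller coefficients, and let $\pi_j\mapsto\pi_j^\sigma$ be the permutation. On $V_\varepsilon$ we have $|v(\pi_j)|\le\mathrm{const}\cdot\varepsilon$. For small $\varepsilon$ this has two consequences.

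First, $P_i=c\,t^\nu\prod_j\pi_j^{e_j}\cdot(1+h_i)$ with $h_i$ analytic of norm less than one on $V_\varepsilon$. Since $\log_pt^\nu$ vanishes on $\mu$, the function $\Phi$ is given outside a thin set by an element of the Banach space
\[
\Mh=(\Ah_\varepsilon\hat\otimes\C_p)\oplus\bigoplus_j\C_p\log_p\pi_j\;.
\]
Secondly, $g_j=\log_p\pi_j-p^{-1}\varphi\log_p\pi_j^\sigma$ is analytic on $V_\varepsilon$, because $\varphi\pi_j^\sigma\equiv\pi_j^p\bmod p$. The formula $\psi\log_p\pi_j=p^{-1}\log_p\pi_j^\sigma+\psi g_j$ makes $\psi$ a completely continuous endomorphism of $\Mh$. The new eigenvalues are roots of unity divided by $p$. So all non-zero eigenvalues of $p^d\psi$ on $\Mh$ are Weil numbers.

Choose a finite union $Z$ of subgroups $\{t^\nu=1\}$ of $\mu$ which contains the thin set above and the set $\mu\setminus V_{\varepsilon/2}$. Its preimage $Z'$ under the $p$-th power map is thin and contains $Z$. For $h\in\Mh$ set
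\[
\ell_n(h)=\sum_{\zeta\in G_n\setminus Z}h(\zeta)\;,\qquad\rho_n(h)=\sum_{\zeta\in G_n\cap(Z'\setminus Z)}h(\zeta)\quad\mbox{for}\ n\ge1\;,\qquad\rho_0=\ell_0\;.
\]
It suffices to show that $\sum\ell_n(h)X^n$ is admissible. The set $G_n\setminus Z'$ is the preimage of $G_{n-1}\setminus Z$. Hence $\ell_n=\ell_{n-1}\circ p^d\psi+\rho_n$, and with $\rho(X)=\sum\rho_nX^n$ we get
\begin{equation}\label{eq:resolvent}
\sum_n\ell_n(h)X^n=\rho(X)\big((1-p^dX\psi)^{-1}h\big)\;.
\end{equation}

By proposition \ref{t:restrict} and the case of thin support, $\rho(X)(h)$ is admissible for each $h$. We need this uniformly in $h$. Fix $s$. Let $D$ be a finite product of factors $1-\lambda X$ with Weil numbers $\lambda$, and let $k$ be an integer. Consider those $h$ for which the $n$-th coefficient of $D(X)\rho(X)(h)$ has valuation at least $sn-k$ for all $n$. They form a closed subgroup of $\Mh$. These countably many subgroups cover $\Mh$, so by Baire's theorem one of them is open. For the corresponding $D$, the series $D(X)\rho(X)$ converges in the dual of $\Mh$ for $v(X)>-s$.

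By \cite{Se} the operator valued function $\det(1-p^dX\psi)\,(1-p^dX\psi)^{-1}$ is entire. Hence the product of \eqref{eq:resolvent} with $D(X)\det(1-p^dX\psi)$ converges for $v(X)>-s$. Since $s$ was arbitrary, the assertion follows.
\end{proof}

\begin{proofof} {\bf theorem \ref{t:mero}}
Write $\Lambda^\perp=G'\times G$, where $G$ is a $p$-group and $G'$ has order prime to $p$. Then $(p^n\Lambda)^\perp=G'\times G_n$. By \eqref{eq:count} it suffices to apply proposition \ref{t:adm} to $\Phi(\zeta)=\sum_{\xi\in G'}\log_pf(\xi\zeta)$. The expansion follows by subtracting the principal parts at the poles with $v(X)\ge-s$.
\end{proofof}

{\bf Remark} If $f$ has torsion zeroes, the proof applies unchanged to the product of the non-zero values $f(\zeta)$.

\section{The syntomic regulator and its relation to periodic points}\label{sec:reg}

We now take $P=f$. By \eqref{eq:Q} the function
\[
g=\log_pf-\frac1p\,\varphi\log_pf=-\frac1p\log\Big(1+\frac{pQ}{f^p}\Big)
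\]
lies in $\Ah_\varepsilon$. Consider the smooth $\Z_p$-scheme $\mathrm{spec}\,\Z_p[t^{\pm1},f^{-1}]$. In its rigid syntomic cohomology \cite{Bes}, the class of a unit $u$ is represented by the pair $(\dlog u,\,p^{-1}\log(u^p/\varphi u))$. For $u=t_i$ the second entry vanishes. Hence the symbol $\{f,t_1,\ldots,t_d\}$ is represented by the form $g\,\dlog t_1\wedge\ldots\wedge\dlog t_d$. The usual identification of syntomic cohomology in degree and twist $d+1$ with $H$ involves the inverse of $1-p^{-d-1}\mathrm{Frob}$. Up to a sign which depends on conventions, the regulator is therefore
\begin{equation}\label{eq:reg}
r_p(f)=(1-p^{-1}\varphi)^{-1}[g]\in H\;,
\end{equation}
cf. \cite{Bes}, \cite{BD}. In the proofs we only use this formula, which may be taken as the definition. If $\of$ is a monomial, the constant term identifies $H$ with $\Q_p$, and \eqref{eq:reg} is the Shnirelman integral of $\log_pf$.

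The regulator has a canonical representative for which \eqref{eq:density} holds without error term.

\begin{prop}\label{t:exact}
The function $\omega_f=(\psi-p^{-1})^{-1}\psi g$ in $\Ah_\varepsilon$ has class $r_p(f)$. The function $L=\log_pf-\omega_f$ on $V_\varepsilon$ satisfies $\psi L=p^{-1}L$. For $S\subset V_\varepsilon$ and all $n\ge0$ we have
\begin{equation}\label{eq:exact}
\log_p|\Fix_{S_n}(X_f)|=p^{(d-1)n}\sum_{\zeta\in S}L(\zeta)+\sum_{\zeta\in S_n}\omega_f(\zeta)\;.
\end{equation}
\end{prop}

\begin{proof}
Applying $\varphi=\psi^{-1}$ to the equation $(\psi-p^{-1})[\omega_f]=\psi[g]$ in $H$ gives \eqref{eq:reg}. Since $\psi\varphi=1$, we have $(\psi-p^{-1})\log_pf=\psi g$ and hence $(\psi-p^{-1})L=0$. Now use \eqref{eq:count} and \eqref{eq:sum}.
\end{proof}

\begin{proofof} {\bf theorem \ref{t:main} a}
Let $S$ be good. By \eqref{eq:contract} we have $S_k\subset V_\varepsilon$ for large $k$. Since $(S_k)_n=S_{k+n}$, it is enough to check \eqref{eq:density} for $S\subset V_\varepsilon$. By \eqref{eq:exact} and \eqref{eq:sum} it holds as soon as
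\[
\psi^n(\omega-\omega_f)=O(p^{sn})\quad\mbox{in}\ \Ah_\varepsilon\;.
\]
For the existence we may assume that $s\ge s_0$. The dense subspace $\Q_p[t^{\pm1},f^{-1}]$ projects onto the finite dimensional space $E_s$. So it contains an $\omega$ with $\omega-\omega_f\in E'_s$. This is an entropy density of order $s$, and $[\omega]=r_p(f)$ by \eqref{eq:high}. If $f=f^*$, then the involution $*$ acts on $\Ah_\varepsilon$, commutes with $\psi$ and fixes $\omega_f$. We may then replace $\omega$ by $(\omega+\omega^*)/2$.

Finally, let $\omega$ be any representative of $r_p(f)$. After decreasing $\varepsilon$ we have $\omega-\omega_f=\sum\theta_ih_i$ with $h_i\in\Ah_\varepsilon$. Hence $\psi^n(\omega-\omega_f)=p^n\sum\theta_i\psi^nh_i=O(p^n)$.
\end{proofof}

{\bf Remark} After division by $|S_n|=p^{dn}|S|$, the second term in \eqref{eq:exact} stays bounded. Only the first term can tend to infinity, and it depends only on $\of$. Namely, for two lifts of $\of$ the difference of the functions $L$ is analytic and killed by $\psi-p^{-1}$, so it is zero.

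\section{Recovering the regulator from the periodic points}\label{sec:unique}

For theorem \ref{t:main} {\bf b} we must show that eigenfunctions of $\psi$ are detected by their sums over full Galois orbits. We begin with one variable.

Let $N$ be prime to $p$, and choose a rational number $\delta_c>0$ for each $c\in\mu_N$. Let $w$ be analytic over $\C_p$ on the complement in $T^1_p$ of the discs $v(t-c)>\delta_c$. By the Mittag-Leffler theorem, $w$ is uniquely the sum of a Laurent series converging on $T^1_p$ and of {\it polar parts} $\sum_{j\ge1}a_{c,j}(t-c)^{-j}$.

\begin{prop}\label{t:onevar}
Assume that $w(t^{-1})=w(t)$, and that the sum of $w$ over the primitive $M$-th roots of unity vanishes whenever $v(M)$ is large enough. Then at every $c$ with $\delta_c>1/(p-1)$ the polar part of $w$ is a constant multiple of $(t-c)^{-1}$.
\end{prop}

\begin{proof}
The function $\kappa(y)=\frac12+\frac1{y-1}$ satisfies
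\[
\kappa(y^{-1})=-\kappa(y)\quad\mbox{and}\quad\sum_{\zeta\in\mu_M}\kappa(y/\zeta)=M\kappa(y^M)\;.
\]
The rule $(y-c)^j\mapsto a_{c,j+1}$ defines a continuous functional on the analytic functions on the disc $v(y-c)\ge\delta_c$. It maps $(t-y)^{-1}$ to the polar part at $c$. Since $\kappa(y/t)=-\frac12-y(t-y)^{-1}$, there are continuous functionals $D_c$ in the variable $y$ such that outside these closed discs we have
\[
w(t)=\sum_{j\in\Z}a_jt^j+\sum_{c\in\mu_N}D_c\big(\kappa(y/t)\big)\;,\qquad a_j\to0\;.
\]
Set $b_j(c)=D_c((\log_py)^j)$. If $\delta_c>1/(p-1)$, then $\log_py$ is a coordinate on the disc at $c$. So it suffices to show that $b_j=0$ for all $j\ge1$, for then $D_c$ is a multiple of evaluation at $c$. The symmetry of $w$ and the uniqueness of polar parts give
\begin{equation}\label{eq:parity}
b_j(c^{-1})=(-1)^{j+1}b_j(c)\;.
\end{equation}

Fix a large $k$ and let $M$ be divisible by $p^k$. The sum of $w$ over $\mu_{pM}\setminus\mu_M$ vanishes. Dividing it by $M$ we get
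\[
p\sum_ja_{jpM}-\sum_ja_{jM}+\sum_cD_c\big(p\kappa(y^{pM})-\kappa(y^M)\big)=0\;.
\]
On the disc at $c$ we have $y^M=c^M\exp(M\log_py)$. Given $m\in\Z/N$ and $z\in p^k\Z_p$, let $M$ tend to infinity with $M\equiv m\bmod N$ and $M\to z$ in $\Z_p$. This gives
\begin{equation}\label{eq:limit}
(p-1)a_0+\sum_cD_c\big(p\kappa(c^{pm}e^{pz\log_py})-\kappa(c^me^{z\log_py})\big)=0\;.
\end{equation}
For $c^m=1$ the two poles cancel, so the left hand side is a convergent power series in $z$. Let $\kappa_j(c)$ be the coefficient of $z^j$ in the Laurent expansion of $\kappa(ce^z)$, and set
\[
\Sigma_j(m)=\sum_cb_j(c)\kappa_j(c^m)\;.
\]
Fix $j\ge1$. The coefficient of $z^j$ in \eqref{eq:limit} gives $\Sigma_j(m)=p^{j+1}\Sigma_j(pm)$. Since $p$ has finite order modulo $N$, it follows that $\Sigma_j=0$.

Now set $\hat b(m)=\sum_cb_j(c)c^m$. We show that $\hat b(m)=0$ by induction on the order $N'$ of $m$ in $\Z/N$. For $\xi\in\mu_{N'}$ the generating series of the Bernoulli polynomials gives
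\[
\kappa_j(\xi)=\frac{N'^{\,j}}{(j+1)!}\sum_{i=0}^{N'-1}B_{j+1}(i/N')\,\xi^i\;.
\]
So $\Sigma_j(m)=0$ says that $\sum_iB_{j+1}(i/N')\,\hat b(im)=0$. By induction only the $i$ prime to $N'$ contribute. We obtain a convolution equation on $(\Z/N')^*$. By \eqref{eq:parity} only characters $\chi$ with $\chi(-1)=(-1)^{j+1}$ occur in $\hat b$. For such a character, $\sum_i\chi(i)B_{j+1}(i/N')$ is a non-zero multiple of the possibly imprimitive Dirichlet $L$-value $L(-j,\chi)$. This value is not zero, by the functional equation and because the missing Euler factors do not vanish for $j\ge1$. Hence $\hat b=0$ and $b_j=0$.
\end{proof}

\begin{prop}\label{t:detect}
Assume that $p$ is odd, that $f=f^*$ and that \eqref{eq:cond} holds. Let $u=u^*$ be an element of $E_s\subset\Ah_\varepsilon(f)$ whose sum over every Galois orbit in $V_\varepsilon(f)$ vanishes. Then $u=0$.
\end{prop}

\begin{proof}
Let $P\in\Z_p[t^{\pm1}]$ lift the square-free part of $\of$, and define $Q$ by \eqref{eq:Q}. For every $k$ we can write $u=\psi^ku_k$ with $u_k\in E_s$. Taking $k$ large and using \eqref{eq:contract}, we see that $u$ extends analytically to the region $v(P)\le2/3$ of $T^d_p$.

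{\it Step 1.} Let $x$ be the Teichm\"uller lift of a smooth $\oF_p$-point of the hypersurface $\oP=0$. Write $x=c^a=(c^{a_1},\ldots,c^{a_d})$ with $a\in\Z^d$ and a root of unity $c$ of order prime to $p$. The class of $a$ modulo $p$ can be chosen freely. We choose it so that $\sum a_i\theta_iP(x)$ is a unit. Then
\begin{equation}\label{eq:transversal}
P(t^a)=P(x)+(t-c)e(t)\;,
\end{equation}
where $v(P(x))\ge1$ and $e$ is a unit on the residue disc of $c$. We apply proposition \ref{t:onevar} to $w(t)=u(t^a)$, with $\mu_N$ containing the lifts of all zeroes of $\oP(t^a)$ in $\oF_p^*$. We can take $\delta_c=2/3>1/(p-1)$ and the other $\delta_{c'}$ small. If $v(M)$ is large, then $t\mapsto t^a$ maps the primitive $M$-th roots of unity onto a Galois orbit in $V_\varepsilon(f)$, with fibres of equal size. So the hypothesis holds. We conclude that {\it the polar part of $u(t^a)$ at $c$ is a multiple of $(t-c)^{-1}$}.

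{\it Step 2.} We claim that in $\Ah_0$ the function $u$ is a Laurent series converging on $T^d_p$. Suppose not. Subtracting a Laurent polynomial and dividing by a power of $p$, we get a function $u'$ of norm one in $\Ah_0$ whose reduction has a pole along some irreducible component $Y$ of $\oP=0$ over $\oF_p$. The conclusion of step 1 holds for $u'$ as well. Applied to a general point of $Y$, it shows that the pole is simple. Hence we can write
\[
u'\equiv\frac{h_0}{P}+p\,\frac{h_1}{P^m}\mod p^2\;.
\]
Here $h_0,h_1$ are regular at the generic point of $Y$, the function $h_0$ is not zero on $Y$, and $m\ge2$ is minimal. For general $x$, formula \eqref{eq:transversal} gives
\[
u'(t^a)\equiv\frac{h_0(t^a)}{(t-c)e}-\frac{h_0(t^a)P(x)}{(t-c)^2e^2}+p\,\frac{h_1(t^a)}{(t-c)^me^m}\mod p^2\;.
\]
This has only a simple pole at $c$. Therefore $m=2$ and $P(x)/p\equiv h_1(x)/h_0(x)$ modulo $p$. The Frobenius automorphism maps $P(x)$ to $P(x^p)$, which is congruent to $pQ(x)$ modulo $p^2$. It follows that $Q=(h_1/h_0)^p$ on $Y$, so $dQ=0$ on $Y$. Differentiating \eqref{eq:Q} and dividing by $p$, we find
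\[
\sum_i(\theta_i\oP)^p\,\dlog t_i=0\quad\mbox{on}\ Y\;.
\]
Up to a factor, the only relation between the $\dlog t_i$ over the function field of $Y$ is $\sum\theta_i\oP\,\dlog t_i=0$. So the ratios of the $\theta_i\oP$ equal their own $p$-th powers and lie in $\F_p$. This contradicts \eqref{eq:cond}.

{\it Step 3.} Write $u=\sum a_\nu t^\nu$. We show that the $a_\nu$ decrease exponentially. View $\of$ as a polynomial in $t_1$. Let $x'\in T_p^{d-1}$ be a point at whose reduction none of the non-zero coefficients vanishes. There is an $\varepsilon'>0$ independent of $x'$ such that $V_\varepsilon(f)$ contains all $(t_1,x')$ with $|v(t_1)|\le\varepsilon'$, except for $t_1$ in finitely many residue discs of $T^1_p$. By step 2 the polar parts of $u(\,\cdot\,,x')$ in these discs vanish. So this function is analytic on the whole annulus, and bounded there by the norm of $u$ in $\Ah_\varepsilon$.

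The points $x'$ suffice to compute the Gauss norms of the coefficients of $u$ with respect to $t_1$. Hence $v(a_\nu)\ge\varepsilon'|\nu_1|-\mathrm{const}$, and similarly for the other variables. It follows that $\psi^nu$ tends to the constant $a_0$ faster than exponentially in $\Ah_0$. But $u-a_0$ lies in $E_s$, on which $\psi$ is invertible and which embeds into $\Ah_0$. So $u=a_0$. Summing over one Galois orbit gives $a_0=0$.
\end{proof}

\begin{proofof} {\bf theorem \ref{t:main} b}
Let $s>s_0$ and let $\omega=\omega^*$ be an entropy density of order $s$. Write $\omega-\omega_f=u+u'$ with $u\in E_{s_0}$ and $u'\in E'_{s_0}$. Then $u=u^*$. Let $S\subset V_\varepsilon$ be a Galois orbit. Comparing \eqref{eq:density} with \eqref{eq:exact} and using \eqref{eq:sum}, we get
\[
\sum_{\zeta\in S}(\psi^nu)(\zeta)=Ap^{-n}+O(p^{s'n})
\]
for some constant $A$ and some $s'>s_0$. The left hand side is bounded, so $A=0$. It satisfies a linear recursion whose roots are non-zero of valuation at most $s_0$. Hence it vanishes for all $n\ge0$. Proposition \ref{t:detect} gives $u=0$, and \eqref{eq:high} gives $[\omega]=[\omega_f]=r_p(f)$.
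\end{proofof}

Since $E_{s_0}$ is finite dimensional, finitely many sets $S$ suffice in this argument.

{\bf Remark} Condition \eqref{eq:cond} holds on a component $\pi=0$ as soon as the logarithmic Gauss map $(\theta_1\pi:\ldots:\theta_d\pi)$ is not constant on it. If this map is constant in characteristic zero, then the stabilizer of the component has dimension $d-1$, and the component is given by an equation $t^\nu=c$. Absolute irreducibility and non-constancy persist modulo almost all primes. This justifies the assertion about \eqref{eq:cond} in the introduction.

{\bf Example} Let $d=1$ and $f=t^7+1+t^{-7}$. The function $w_0=(t+1+t^{-1})^{-1}$ satisfies $\sum_{\xi\in\mu_7}w_0(\xi t)=7w_0(t^7)$. It follows that $w=w_0(t)-w_0(t^7)$ has sum zero over every Galois orbit on which $f$ does not vanish. So $w$ can be added to any entropy density. For $p>7$ its residues show that $[w]\ne0$. Thus theorem \ref{t:main} {\bf b} is false without a condition like \eqref{eq:cond}.

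\section{Curves of genus one and a proof of theorem \ref{t:ell}}\label{sec:ell}

Let $f$ and $p$ be as in theorem \ref{t:ell}, and let $\Delta$ be the Newton polygon of $f$. As in \cite{BV}, consider the functions $t^\nu/f^m$ with $m\ge1$ and $\nu$ in the interior of $m\Delta$. Let $\Omega\subset\Ah_0$ be the module of their infinite $\Z_p$-linear combinations with coefficients tending to zero.

\begin{prop}\label{t:unit}
The module $\Omega$ is stable under $\psi$, and the values $(\psi^nf^{-1})(1,1)$ are $p$-adic units. For every $h\in\Omega$ there is a $\gamma(h)\in\Z_p$ such that $\psi^n(h-\gamma(h)f^{-1})\to0$ in $\Ah_0$.
\end{prop}

\begin{proof}
Set $m'=\lceil m/p\rceil$ and write
\[
\frac{t^\nu}{f^m}=\frac{t^\nu f^{pm'-m}}{(\varphi f-pQ)^{m'}}=\sum_{j\ge0}\binom{m'+j-1}{j}p^j\,\frac{t^\nu f^{pm'-m}Q^j}{\varphi f^{m'+j}}\;.
\]
The $j$-th numerator is supported in the interior of $p(m'+j)\Delta$. Its image under $\psi$ is supported in the interior of $(m'+j)\Delta$. So $\psi$ preserves $\Omega$, and modulo $p\Omega$ it lowers $m$ to $m'$. Since $0$ is the only interior lattice point of $\Delta$, every $h\in\Omega$ has $\psi^nh\in\Z_pf^{-1}+p\Omega$ for large $n$.

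For $m=1$ the formula shows that $\psi f^{-1}\equiv cf^{-1}$ modulo $p\Omega$, where the unit $c$ is the constant term of $f^{p-1}$. This gives the assertion on the values at $(1,1)$. It also shows that $\psi^nh\in\Z_p\,\psi^{n'}f^{-1}+p\Omega$ for large $n$ and any $n'$. Hence if $\psi^n(h-\gamma f^{-1})\in p^k\Omega$, we can change $\gamma$ modulo $p^k$ and increase $n$ to get an element of $p^{k+1}\Omega$. The limit of these $\gamma$ is $\gamma(h)$.
\end{proof}

\begin{proofof} {\bf theorem \ref{t:ell}}
By \eqref{eq:sum} we have $\tau_n=p^{2n}(\psi^nf^{-1})(1,1)$. So for $h\in\Omega$ the proposition gives
\begin{equation}\label{eq:gamma}
\lim_{n\to\infty}\frac1{\tau_n}\sum_{\zeta\in\mu_{p^n}^2}h(\zeta)=\gamma(h)\;.
\end{equation}
For $h=\psi f^{-1}$ this shows that $\tau_{n+1}/(p^2\tau_n)$ tends to the unit $\alpha=\gamma(\psi f^{-1})$.

Define $\tilde f\in\Z[t^{\pm1}]$ by $\tilde f(t^p)=\prod_{\xi\in\mu_p^2}f(\xi t)$. Its Newton polygon is $p\Delta$, and $\tilde f\equiv f^p\bmod p$. The $p$-th power map permutes the roots of each edge polynomial $q$ of $f$, and $p$ is odd. Hence $\prod_{\xi\in\mu_p}q(\xi z)=q(z^p)$. It follows that $\tilde f$ and $f^p$ have the same coefficients on the boundary of $p\Delta$. Therefore $\tilde f/f^p\in1+p\Omega$, and the function
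\[
h=\log(\tilde f/f^p)=p^2\psi g
\]
lies in $\Omega$. Its sum over $\mu^2_{p^n}$ is $\log_p(F_{n+1}/F_n^{\,p})$. By \eqref{eq:gamma} the limit in \eqref{eq:ell} exists and equals $\gamma(h)$.

It remains to express $\gamma(h)$ by the regulator. The space $H'$ is the part of $H$ on which the eigenvalues of $\psi$ have positive valuation. If $h'\in\Ah_\varepsilon$ and $\psi^nh'\to0$ in $\Ah_0$, then the component of $h'$ in $E_0$ vanishes by proposition \ref{t:psi}. As in the proof of \eqref{eq:high}, it follows that $[h']\in H'$. Modulo $H'$ we thus have
\[
\psi[1/f]\equiv\alpha[1/f]\quad\mbox{and}\quad p^2(\psi-p^{-1})\,r_p(f)=[h]\equiv\gamma(h)[1/f]\;.
\]
Hence $r_p(f)\equiv R\,[1/f]$, where $\gamma(h)=p(p\alpha-1)R$.

Finally, $R$ is unique because $[1/f]$ is not in $H'$. Otherwise we would have $\chi(\psi)f^{-1}=\sum\theta_ih_i$ in $\Ah^\dagger$ for a polynomial $\chi\in\Z_p[X]$ congruent to a power of $X$. Then $(\psi^n\chi(\psi)f^{-1})(1,1)$ would tend to zero, whereas it is a unit.
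\end{proofof}

{\bf Example} For $f=1+t_1+t_1^{-1}+t_2+t_2^{-1}$ the theorem applies to every odd prime $p\ne5$ not dividing the constant term of $f^{p-1}$. For $p=3$ we have
\[
F_0=5\;,\quad F_1=80\;,\quad F_2=80\cdot323^4\;,\qquad\tau_0=\tfrac15\;,\quad\tau_1=-\tfrac95\;.
\]
The first two terms of the sequence in \eqref{eq:ell} are both congruent to $63$ modulo $81$.

{\bf Remark} The following interpretation was not used above. Assume that $f$ is non-degenerate modulo $p$, so that $f=0$ defines a curve $E$ of genus one with good ordinary reduction. The residue map along the curve sends $[1/f]$ to an invariant differential $\omega_E$. By the compatibility of syntomic regulators with residues \cite{DM}, it sends $r_p(f)$ to the regulator of $\{t_1,t_2\}$, up to sign. If $\eta$ spans the unit root line in $H^1_{dR}(E/\Q_p)$, this gives
\[
R=\pm\frac{\langle\mathrm{reg}_p\{t_1,t_2\},\eta\rangle}{\langle\omega_E,\eta\rangle}\;.
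\]
For the symbols of modular units treated in \cite{Bru} and \cite{BDa}, such pairings are non-critical values of $p$-adic $L$-functions, up to explicit factors. The pairing with $\omega_E$ studied in \cite{CdS} is not seen by the limit \eqref{eq:ell}. It is contained in the finer information of theorem \ref{t:main}.

Several questions remain open. Is there an analogue of theorem \ref{t:mero} for non-commutative groups, for example along the congruence subgroups of the Heisenberg group? Does theorem \ref{t:crit} hold for all polycyclic groups? Finally, what is the exact ambiguity in theorem \ref{t:main} {\bf b} when condition \eqref{eq:cond} fails? In the example of section \ref{sec:unique} it comes from an Euler factor of a Dirichlet $L$-function which vanishes at $0$.

\end{document}
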